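\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sM}{\sigma_{\max}}
\newcommand{\sm}{\sigma_{\min}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\conn}{\text{ is connected}}

\begin{document}
\title{\Large Connectivity and Monotone Properties of Logconcave Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of $K_n$ random weights with a down-monotone logconcave joint distribution $F$, and let $G_{F,p}$ consist of the edges of weight at most $p$. Frieze, Vempala and Vera bounded its connectivity threshold, leaving a gap of a factor $\ln n$, and conjectured that isolated vertices close the gap. We prove the conjecture with the optimal constants. We then find the connectivity threshold for every $F$. Whenever the edge probabilities tend to zero, it agrees to within a factor $1+o(1)$ with that of an explicit graph with independent edges. Up to constant factors the comparison extends to all monotone properties: for polynomially small edge probabilities, $G_{F,p}$ lies between two graphs with independent edges. The smaller graph can be found for every $p$.
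\end{abstract}

\section{Introduction}

Most arguments about the Erd\H{o}s--R\'enyi graph $G_{n,p}$ use the independence of its edges. Frieze, Vempala and Vera \cite{FVV} asked how much of the theory survives if independence is replaced by convexity. Let $N=\binom n2$, and let $X\in\R_+^N$ have distribution $F$, with one coordinate for each edge $e$ of $K_n$. Their graph $G_{F,p}$ has edge set $\{e:X_e\le p\}$. The density $f$ of $F$ is assumed to be logconcave and \emph{down-monotone}, meaning that $f(x)\ge f(y)$ whenever $x\le y$. We call such distributions, in any dimension, \emph{admissible}. The uniform distribution on the unit cube gives $G_{n,p}$.

Put $\sigma_e^2=\E X_e^2$, and let $\sm,\sM$ be the extreme values of $\sigma_e$. The main theorem of \cite{FVV} says that, with probability tending to one (whp), $G_{F,p}$ is disconnected for $p<c_1\sm/n$ and connected for $p>c_2\sM\ln n/n$. Its authors conjectured that there are isolated vertices up to $p=c\,\sm\ln n/n$. They obtained a sharp threshold for simplices with comparable coefficients. Frieze and Tkocz \cite{FT} proved the conjecture under an additional negative correlation hypothesis, which holds for generalized Orlicz balls. They listed the intersection of two simplices as an open case. We know of no later progress on the problem.

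Here we make no assumption about correlations. We show that, when edges are rare, connectivity depends on $F$ essentially only through the values at zero of its one-dimensional marginal densities. The main tool is that an admissible density becomes strictly logconcave in the variables $\sqrt{x_e}$. This change of variables also underlies an inequality of Klartag \cite{Kl}, which we use.

\subsection{The independent model}

The \emph{rate} of the coordinate $e$ is
\[
\la_e=\lim_{s\downarrow0}\Pr(X_e\le s)/s .
\]
By Lemma \ref{basic} below, $1/\sqrt3\le\la_e\sigma_e\le\sqrt2$. Write $\la_{\min},\la_{\max}$ for the extreme rates, $\la(T)=\sum_{e\in T}\la_e$ for a set $T$ of edges, and $\la_v=\sum_{e\ni v}\la_e$ for a vertex $v$.

Let $G^*_p$ be the graph obtained when the weights are independent exponential variables with rates $\la_e$. Its edges are independent, with probabilities $1-e^{-p\la_e}$. This weight distribution is admissible and has the same rates as $F$.

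Throughout, $F$ is admissible and may depend arbitrarily on $n$. The letter $C$ denotes absolute constants, which may change from line to line.

\section{Results}

\subsection{Connectivity}

We begin with the conjecture of \cite{FVV}.

\begin{theorem}\label{main}
Fix $\eps>0$. Then
\[
\lim_{n\to\infty}\Pr(G_{F,p}\conn)=
\begin{cases}
0& p\le(1-\eps)\dfrac{\sm}{\sqrt2}\,\dfrac{\ln n}{n},\\[3mm]
1& p\ge(1+\eps)\sqrt3\,\sM\dfrac{\ln n}{n}.
\end{cases}
\]
In the first case $G_{F,p}$ has isolated vertices whp.
\end{theorem}

Neither constant can be improved. Independent identically distributed exponential weights attain the first, and the cube attains the second.

If $\sM/\sm$ is large, these two parameters do not determine the threshold. The next theorem locates it in all cases. A \emph{cut} is the set of edges of $K_n$ between a nonempty proper subset of the vertices and its complement. It is \emph{empty} in a graph if the graph contains none of its edges. Let $Z(p)$ be the expected number of empty cuts in $G_{F,p}$, and define $p_0$ by $Z(p_0)=1/2$.

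\begin{theorem}\label{cuts}\
\begin{description}
\item[(a)] For all $n\ge2$ and $L\ge1$,
\[
\Pr(G_{F,p_0/L}\conn)\le 3L^{-1/4},\qquad \Pr(G_{F,Lp_0}\conn)\ge1-2^{-L}.
\]
\item[(b)] Suppose that $p_0\min_T\la(T)\to\infty$, the minimum being over cuts. Then for fixed $\eps>0$, whp $G_{F,(1-\eps)p_0}$ is disconnected and $G_{F,(1+\eps)p_0}$ is connected.
\end{description}
\end{theorem}

For independent edges, sharpness under a growing minimum cut goes back to Krivelevich, Sudakov and Vu \cite{KSV}.

The definition of $p_0$ involves the joint distribution. When edges are rare, the rates alone suffice.

\begin{theorem}\label{univ}\
\begin{description}
\item[(a)] If $p\la_{\max}\to0$, then for fixed $0<\eps<1$,
\[
\Pr(G^*_{(1-\eps)p}\conn)-o(1)\le\Pr(G_{F,p}\conn)\le\Pr(G^*_{(1+\eps)p}\conn)+o(1).
\]
\item[(b)] If $\sM/\sm\le\sqrt{\ln n}$, then uniformly in $p$,
\[
\Pr(G_{F,p}\conn)=\exp\Big(-\sum_v e^{-p\la_v}\Big)+o(1).
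\]
In particular, if all rates equal $\la$ and $p=(\ln n+c)/(\la n)$, the probability tends to $e^{-e^{-c}}$.
\end{description}
\end{theorem}

Part (a) places no restriction on the ratios between the rates. Its hypothesis cannot be dropped. To see this, take independent uniform weights, with rate one along a Hamilton path and negligible rates elsewhere. Then $G_{F,1}$ is connected, while $G^*_p$ needs $p\sim\ln n$. Part (b) covers the simplices for which \cite{FVV} found the connectivity threshold.

\subsection{Monotone properties}

At the cost of a constant factor, we can compare the graphs themselves.

\begin{theorem}\label{sand}
For every $\delta>0$ there is $K=K(\delta)$ such that the following holds for $n\ge n_0(\delta)$. If $p\la_{\max}\le n^{-\delta}$, there is a coupling in which
\[
G^*_{p/K}\subseteq G_{F,p}\subseteq G^*_{Kp}
\]
with probability at least $1-1/n$.
\end{theorem}

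The first inclusion has a version with no exceptional event and no restriction on $p$.

\begin{theorem}\label{dom}
For all $n$ and $p$, the graph $G_{F,p}$ stochastically dominates the graph whose edges are independent with probabilities $\min\{1,p\la_e\}/2000$.
\end{theorem}

Suppose that $\sM/\sm$ is bounded and that an increasing property has threshold $\hat p\le n^{-\delta}$ in $G_{n,p}$. By these two theorems it has threshold $\sM\hat p$ in $G_{F,p}$.

For arbitrary $F$, Theorem \ref{dom} and the classical results on $G_{n,p}$ \cite{Bo} show that $G_{F,p}$ is Hamiltonian whp for $p\ge C\sM\ln n/n$. This removes the factor $\ln\ln\ln n/\ln\ln\ln\ln n$ from the bound in \cite{FVV}, answering a question asked there. In the same way, there is a component of linear size whp for $p\ge C\sM/n$. The giant component theorem of \cite{FT} assumes uniformly bounded conditional second moments.

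Finally, the Bollob\'as--Thomason theorem \cite{BT} holds for every $F$. In \cite{FVV} it was proved for simplices with bounded coefficient ratios, and left open for general simplices.

\begin{theorem}\label{thresh}
Every nontrivial increasing property $\cP$ has a threshold in $G_{F,p}$. More precisely, for $L\ge1$,
\[
\Pr(G_{F,p}\in\cP)\,\Pr(G_{F,Lp}\notin\cP)\le4/\sqrt L .
\]
\end{theorem}

\section{Proofs: connectivity}

\subsection{Properties}

We use the following known results.

\begin{theorem}\label{known}\
\begin{description}
\item[(a)] {\rm(Pr\'ekopa--Leindler; see \cite{Pr}.)} If nonnegative measurable functions on $\R^k$ satisfy $g(\frac{a+b}2)^2\ge g_0(a)g_1(b)$ for all $a,b$, then $(\int g)^2\ge\int g_0\int g_1$. Marginals of logconcave functions are logconcave.
\item[(b)] {\rm(Klartag \cite{Kl}.)} If $X$ is admissible and $g$ is Lipschitz, then $\Var\,g(X)\le4\,\E\sum_eX_e^2(\partial_eg(X))^2$.
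\item[(c)] {\rm(See \cite{LV}.)} A real logconcave variable $Y$ satisfies $\|Y\|_3\le C\|Y\|_2$.
\item[(d)] {\rm(Harris \cite{Ha}.)} Two decreasing functions of independent variables are nonnegatively correlated. Hence a distribution with a down-monotone density on a box is stochastically smaller than the uniform distribution on that box.
\end{description}
\end{theorem}

Let $X$ be admissible. If we fix some coordinates, or condition them to lie in intervals, then by (a) the remaining coordinates are admissible. Also by (a), the function
\[
H(y)=-\ln\Pr(X\ge y),\qquad y\ge0,
\]
is convex. When $H(y)<\infty$, let $X^y$ be distributed as $X-y$ conditioned on $X\ge y$. It is admissible, and we denote its rates by $h_e(y)$.

We call $X$ \emph{normalized} if all its rates are one. Replacing $X_e$ by $\la_eX_e$ achieves this, and edge $e$ is then present when its coordinate is at most $p\la_e$. We write $|y|=\sum_ey_e$. The first lemma is a weighted form of estimates in \cite{FVV}.

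\begin{lemma}\label{basic}\
\begin{description}
\item[(a)] For $v\ge0$, the right derivative of $t\mapsto H(y+tv)$ at $0$ is $\sum_eh_e(y)v_e$. Consequently $H(y+v)\ge H(y)+\sum_eh_e(y)v_e$, and in particular $H(v)\ge\sum_e\la_ev_e$.
\item[(b)] $1-e^{-\la_es}\le\Pr(X_e\le s)\le\la_es$. Hence $\frac12\le\la_e\E X_e\le1$ and $\frac13\le\la_e^2\sigma_e^2\le2$.
\item[(c)] If $X$ is normalized and $0\le y\le\frac14\one$, then $H(y)\le10|y|$.
\end{description}
\end{lemma}

\begin{proof}
(a) Logconcave densities are bounded, so two given coordinates of $X^y$ are both $O(t)$ with probability $O(t^2)$. Thus $\Pr(X^y\ge tv)=1-t\sum_eh_e(y)v_e+o(t)$. The inequalities follow by convexity.

(b) The lower bound is a case of (a). The upper bound holds because the density of $X_e$ is nonincreasing. So $\la_eX_e$ lies stochastically between a uniform variable on $[0,1]$ and an exponential variable of rate one, which gives the moment bounds.

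(c) Let $f_T$ be the density of $X_T=(X_e)_{e\in T}$. A nonnegative variable with mean at most one has entropy at most one. By Jensen's inequality and subadditivity of entropy,
\[
\ln f_T(\E X_T)\ge\E\ln f_T(X_T)\ge-|T|.
\]
Since $\E X_e\ge\frac12$, we have $f_T\ge e^{-|T|}$ on $[0,\frac12]^T$. Hence $H(\frac14\one_T)\le(1+\ln4)|T|\le\frac52|T|$. Finally, $y$ is a convex combination of vectors $\frac14\one_T$.
\end{proof}

The next lemma applies Maurey's argument for concentration of measure \cite{Ma} in the variables $\sqrt{x_e}$. Put $\theta(u)=2\ln\cosh(u/4)$. Then
\begin{equation}\label{theta}
\theta(u)\ge\tfrac1{17}\min\{u^2,|u|\},\qquad\theta(u)\ge\tfrac12|u|-\ln4 .
\end{equation}

\begin{lemma}\label{PL}
Let $H(2y)<\infty$. Let $\phi,\psi$ be measurable, with values in $[-\infty,\infty)$, and suppose that $\phi(x)+\psi(x')\le\sum_e\theta(\ln(x_e/x'_e))$ for all positive vectors $x,x'$. Then
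\[
\E e^{\phi(X)}\;\E e^{\psi(X^{2y})}\le e^{H(2y)-2H(y)} .
\]
\end{lemma}

\begin{proof}
Squares of vectors are taken coordinatewise. On the open positive orthant set
\[
g_0(a)=e^{\phi(a^2)}f(a^2)\prod_e2a_e,\quad g_1(b)=e^{\psi(b^2)}f(b^2+2y)\prod_e2b_e,\quad g(m)=f(m^2+y)\prod_e2m_e ,
\]
and extend these functions by zero. If $m=(a+b)/2$ then $m^2\le(a^2+b^2)/2$. Down-monotonicity and logconcavity therefore give $f(m^2+y)^2\ge f(a^2)f(b^2+2y)$. Also $m_e^2/(a_eb_e)=\exp\theta(\ln(a_e^2/b_e^2))$. So $g(m)^2\ge g_0(a)g_1(b)$. The three integrals are $\E e^{\phi(X)}$, $e^{-H(2y)}\E e^{\psi(X^{2y})}$ and $e^{-H(y)}$, and Theorem \ref{known}(a) applies.
\end{proof}

\begin{lemma}\label{dist}
Let $\cP$ be a nonempty increasing property, and let $d(G)$ be the least number of edges whose addition to $G$ gives a graph in $\cP$. For $L\ge1$,
\[
\Pr(G_{F,p}\in\cP)\;\E\exp\big(\theta(\ln L)\,d(G_{F,Lp})\big)\le1 .
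\]
\end{lemma}

\begin{proof}
Write $G_p(x)=\{e:x_e\le p\}$. If $G_p(x)\in\cP$, then at least $d(G_{Lp}(x'))$ edges satisfy $x_e\le p$ and $x'_e>Lp$. Apply Lemma \ref{PL} with $y=0$ and $\psi(x')=\theta(\ln L)d(G_{Lp}(x'))$, taking $\phi(x)=0$ if $G_p(x)\in\cP$ and $\phi(x)=-\infty$ otherwise.
\end{proof}

We now replace the constant $10$ in Lemma \ref{basic}(c) by $1+o(1)$ for small $y$. Rates will be measured with the test function $\eta(x)=(1-x/s)_+$, where $s>0$ is small. For an admissible real variable $\xi$ of rate $h$ we have $\E\eta(\xi)=\frac1s\int_0^s\Pr(\xi\le x)\,dx$. Lemma \ref{basic}(b) then gives
\begin{equation}\label{eta}
h'\Big(1-\frac{h's}3\Big)\le\frac2s\,\E\eta(\xi)\le h\qquad\text{for all }0\le h'\le h .
\end{equation}

\begin{lemma}\label{sharp}
If $X$ is normalized and $0\le y\le\rho\one$ with $\rho\le\frac14$, then $|y|\le H(y)\le(1+C\sqrt\rho)|y|$.
\end{lemma}

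\begin{proof}
By Lemma \ref{basic}, only the upper bound needs proof, and we may assume $s:=2\sqrt\rho\le\frac1{17}$. Since $y$ is a convex combination of vectors $\rho\one_T$, we may pass to a marginal of some dimension $k$ and take $y=\rho\one$. Put $D=H(y)-k\rho$ and $h_e=h_e(y)$. Convexity gives
\begin{equation}\label{D}
D\le\rho\Big(\sum_eh_e-k\Big).
\end{equation}

First consider $B=\{e:h_e>20\}$. By Lemma \ref{basic}(a) and (c),
\[
\tfrac18\sum_{e\in B}h_e\le H(y+\tfrac18\one_B)\le10k\rho+\tfrac{10}8|B| .
\]
As $10|B|\le\frac12\sum_Bh_e$, we get $\sum_Bh_e\le160k\rho$. Applying \eqref{eta} to the other coordinates,
\begin{equation}\label{sumh}
\sum_eh_e\le160k\rho+Cks+\frac2s\sum_e\E\eta(X^y_e).
\end{equation}

Next, for $x,x'>0$ and $u=\ln(x/x')$ we claim that
\[
s\eta(x')-s\eta(x)-5s^21_{\{x\le3s\}}\le\theta(u).
\]
If $x>3s$, then either $\eta(x')=0$, or $|u|>1$ and $\theta(u)\ge\frac1{17}\ge s$. If $x\le3s$, put $m=\min\{1,|u|\}$. Then $|\eta(x')-\eta(x)|\le m$ and $sm\le m^2/17+5s^2$, so the claim follows from \eqref{theta}.

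Sum the claim over the coordinates, apply Lemma \ref{PL} with $y/2$ in place of $y$, and use Jensen's inequality. This gives
\[
s\sum_e\big(\E\eta(X_e^y)-\E\eta(X_e)\big)-15ks^3\le H(y)-2H(y/2)\le D .
\]
Since $\E\eta(X_e)\le s/2$, the last term of \eqref{sumh} is at most $k+30ks+2D/s^2$. Now \eqref{D} gives $D\le Ck\rho^{3/2}+D/2$, and the lemma follows.
\end{proof}

The last lemma of this subsection says that the first edge of a set $T$ arrives at nearly the expected rate, even if we are told all the weights outside $T$.

\begin{lemma}\label{rate}
Let $X$ be normalized. Let $r$ be supported on $T$, with $0\le r\le\rho\one$ and $0<\rho\le\frac18$, and put $w=|r|$. Let $g$ be a measurable function of the coordinates outside $T$, with values in $[0,1]$, and put $u(t)=\E[g1_{\{X\ge tr\}}]$. For $0\le t\le1$ the right derivative of $u$ satisfies
\[
|u'(t)+wu(t)|\le C\rho^{1/4}(1+w)e^{-tw}.
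\]
\end{lemma}

\begin{proof}
Put $X'=X^{tr}$, $h_e=h_e(tr)$, $s=\sqrt\rho$ and $\beta=sw$. For $B\subseteq T$, Lemmas \ref{basic}(a) and \ref{sharp} give
\[
\sum_{e\in B}r_eh_e\le H(tr+r\one_B)-H(tr)\le\sum_{e\in B}r_e+C\beta .
\]
Taking $B=\{e\in T:h_e>1\}$ shows that $\sum_er_e(h_e-1)_+\le C\beta$. Convexity of $t\mapsto H(tr)$ gives $\sum_er_eh_e\ge w$. Therefore
\begin{equation}\label{hbounds}
\sum_er_eh_e\le w+C\beta,\qquad\sum_er_e\min\{h_e,1\}\ge w-C\beta .
\end{equation}

Let $\mathcal G$ be generated by the coordinates of $X'$ outside $T$. Given $\mathcal G$, the vector $X'_T$ is admissible. Call its rates $\tilde h_e$ and put $R=\sum_er_e\tilde h_e$. Monotone convergence gives $\E\tilde h_e=h_e$. By Lemma \ref{basic}(a),(b) and dominated convergence,
\[
u'(t)+wu(t)=\Pr(X\ge tr)\,\E[g(X')(w-R)].
\]
As $\Pr(X\ge tr)\le e^{-tw}$, it suffices to show that $\E|R-w|\le C(\beta+\sqrt\beta)$.

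Let $Y=\frac2s\sum_er_e\eta(X'_e)$. By \eqref{eta} and \eqref{hbounds},
\[
\E[Y\mid\mathcal G]\le R,\qquad w-C\beta\le\E Y\le\E R\le w+C\beta .
\]
By Theorem \ref{known}(b),
\[
\Var\,Y\le\frac{16}{s^2}\sum_er_e^2\,\Pr(X'_e\le s)\le\frac{16\rho}s\sum_er_eh_e\le C\beta .
\]
Hence $\E|R-w|\le(\E R-\E Y)+\sqrt{\Var\,Y}+|\E Y-w|\le C(\beta+\sqrt\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the second case of the theorem, Lemma \ref{basic}(b) gives $p\la_e\ge(1+\eps)\ln n/n$ for every $e$. By Lemma \ref{basic}(a), the expected number of empty cuts is at most
\[
\sum_{1\le k\le n/2}\binom nk n^{-(1+\eps)k(n-k)/n}=o(1).
\]

In the first case $p\la_e\le(1-\eps)\ln n/n$ for every $e$. Let $I$ count the isolated vertices of $G_{F,(1+\eps)p}$. By Lemma \ref{sharp},
\[
\E I\ge n\exp\big(-(1+o(1))(1-\eps^2)\ln n\big)=n^{\eps^2-o(1)} .
\]
Apply Lemma \ref{dist} with $L=1+\eps$ to the property of having no isolated vertex. Here $d(G_{F,Lp})\ge I/2$, so Jensen's inequality gives
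\[
\Pr(G_{F,p}\text{ has no isolated vertex})\le\exp\big(-\tfrac12\theta(\ln(1+\eps))\,\E I\big)=o(1).
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{cuts}}

Let $q_T(p)$ be the probability that the cut $T$ is empty in $G_{F,p}$. The function $-\ln q_T$ is convex, vanishes at $0$, and has initial slope $\la(T)$. So for $L\ge1$ and $p'\ge0$,
\begin{equation}\label{q}
q_T(Lp)\le q_T(p)^L,\qquad q_T(p+p')\le q_T(p)e^{-p'\la(T)} .
\end{equation}
In particular the continuous function $Z=\sum_Tq_T$ tends to zero and decreases strictly while it is positive, so $p_0$ is well defined. A graph with $\kappa$ components has $2^{\kappa-1}-1$ empty cuts, and it takes $\kappa-1$ new edges to connect it.

(a) By \eqref{q}, $Z(Lp_0)\le Z(p_0)^L=2^{-L}$. The other bound is trivial for $L<64$. For $L\ge64$ put $a=\theta(\ln L)/\ln2$, so that $a\ge\frac12\log_2L-2\ge1$. Lemma \ref{dist} and Jensen's inequality give, for every $p$,
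\begin{equation}\label{coarse}
\Pr(G_{F,p}\conn)\le(1+Z(Lp))^{-a}.
\end{equation}
At $p=p_0/L$ the right side is $(2/3)^a\le3L^{-1/4}$.

For (b) we need a version of \eqref{coarse} with $L$ close to one. We obtain it by adding independent edges, using a contraction estimate familiar from network reliability (see \cite{Ka}).

\begin{lemma}\label{sprinkle}
For each $\eps>0$ there is $W=W(\eps)$ with the following property. Let $A$ be a nonempty set of vertices such that $p\la(T)\ge W$ for every cut $T$ that has all of $A$ on one side. Then
\[
\Pr(G_{F,p}\conn)\sum_Tq_T((1+\eps)p)\,e^{-\eps p\la(T)}\le2^{|A|}.
\]
\end{lemma}

\begin{proof}
Choose $W>0$ with $e^{-\eps W/2}\le\theta(\ln(1+\eps))$. Condition on $G_{F,(1+\eps)p}$, and let $\kappa$ be its number of components. Add each edge $e$ independently at rate $p\la_e$, for a time $\eps$. Let $\kappa'$ be the final number of components. The sum in the lemma equals $\E2^{\kappa'-1}-1$.

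Let $J$ be the current number of components that miss $A$. Initially $J\le\kappa-1$. Any new edge leaving one of these components reduces $J$ by one, and such edges arrive at total rate at least $JW/2$. The final value of $J$ is therefore dominated by a binomial variable with parameters $\kappa-1$ and $e^{-\eps W/2}$. Hence
\[
\E2^{\kappa'}\le2^{|A|}\,\E(1+e^{-\eps W/2})^{\kappa-1}\le2^{|A|}\,\E e^{\theta(\ln(1+\eps))(\kappa-1)} .
\]
Now apply Lemma \ref{dist}.
\end{proof}

(b) Put $\Lambda=p_0\min_T\la(T)$. By \eqref{q}, $Z((1+\eps)p_0)\le e^{-\eps\Lambda}\to0$. Next let $p=p_0/(1+3\eps)$. For large $n$, Lemma \ref{sprinkle} applies with $|A|=1$. Also, by \eqref{q},
\[
\tfrac12=Z(p_0)\le e^{-\eps\Lambda/(1+3\eps)}\sum_Tq_T((1+\eps)p)\,e^{-\eps p\la(T)} .
\]
Thus $\Pr(G_{F,p}\conn)\le4e^{-\eps\Lambda/(1+3\eps)}\to0$. As $\eps$ is arbitrary, this proves (b).\qed

\subsection{Proof of Theorem \ref{univ}}

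We interpolate between the two models.

\begin{lemma}\label{interp}
Suppose that $\rho=p\la_{\max}\le\frac18$, and put $w_T=p\la(T)$. Then, summing over cuts,
\[
\big|\Pr(G_{F,p}\conn)-\Pr(G^*_p\conn)\big|\le C\rho^{1/4}\sum_T(1+w_T)e^{-w_T}.
\]
\end{lemma}

\begin{proof}
Take the two weight vectors to be independent, and let $\Gamma_t=G_{F,tp}\cup G^*_{(1-t)p}$. The function $\Pi(t)=\Pr(\Gamma_t\conn)$ is Lipschitz on $[0,1]$, so it suffices to bound its right derivative at a fixed $t<1$.

For a cut $T$, let $g_T$ be the probability, given $X$, that both sides of $T$ induce connected subgraphs of $\Gamma_t$. It depends only on the coordinates outside $T$. Put
\[
u_T(t')=\E\big[g_T\,1_{\{T\text{ is empty in }G_{F,t'p}\}}\big].
\]
Keep $n$ fixed and let $\tau\downarrow0$. Outside an event of probability $O(\tau^2)$, at most one weight crosses its threshold between times $t$ and $t+\tau$. A single edge changes connectivity exactly when the graph without it has two components and the edge joins them. So, up to $O(\tau^2)$, the probabilities of gaining and of losing connectivity are respectively
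\[
\sum_Te^{-(1-t)w_T}\big(u_T(t)-u_T(t+\tau)\big)
\quad\text{and}\quad
\sum_Tu_T(t)\big(e^{-(1-t-\tau)w_T}-e^{-(1-t)w_T}\big).
\]
Hence $\Pi'(t)=-\sum_Te^{-(1-t)w_T}\big(u_T'(t)+w_Tu_T(t)\big)$. Normalize $X$ and apply Lemma \ref{rate} to each term, with $r_e=p\la_e$ for $e\in T$.
\end{proof}

(a) Fix $\gamma,\eps>0$ and suppose that $\Pr(G_{F,p}\conn)\ge\gamma$. By \eqref{coarse}, $Z(64p)\le1/\gamma$. For large $n$, Lemma \ref{basic}(c) gives $q_T(64p)\ge e^{-640p\la(T)}$. With $W=W(\eps)$, it follows that at most $e^{640W}/\gamma$ cuts have $p\la(T)<W$. Choose a nonempty set $A$ of bounded size that meets both sides of each such cut.

For large $n$, Lemma \ref{sharp} gives $q_T((1+\eps)p)\ge e^{-(1+2\eps)p\la(T)}$ for all $T$. So Lemma \ref{sprinkle} yields
\begin{equation}\label{bounded}
\sum_Te^{-(1+3\eps)p\la(T)}\le2^{|A|}/\gamma=O(1).
\end{equation}
The independent model is admissible with the same rates. Thus \eqref{bounded} also holds if we assume instead that $\Pr(G^*_p\conn)\ge\gamma$.

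In either case, the sum in Lemma \ref{interp} is $O(1)$ at $p'=(1+4\eps)p$. The two connectivity probabilities at $p'$ therefore differ by $o(1)$. By monotonicity, the probability at $p$ in either model is at most $\gamma+o(1)$ plus the probability at $p'$ in the other. Since $\gamma$ and $\eps$ are arbitrary, (a) follows.

(b) Both the connectivity probability and the proposed approximation are monotone in $p$. It is therefore enough to treat the case where $\sum_ve^{-p\la_v}$ equals a fixed $\mu\in(0,\infty)$. Then
\[
(n-1)p\la_{\min}\le\ln(n/\mu)\le(n-1)p\la_{\max}.
\]
Since $\la_{\max}/\la_{\min}\le\sqrt{6\ln n}$, we have $\rho=p\la_{\max}=O((\ln n)^{3/2}/n)$ and $np\la_{\min}=\Omega(\sqrt{\ln n})$.

Let $Z_k$ be the sum of $e^{-w_T}$ over the cuts whose smaller side $S$ has $k$ vertices. If $k\le1/\rho$, then $w_T\ge\sum_{v\in S}p\la_v-k$, and so $Z_k\le(e\mu)^k/k!$. If $1/\rho<k\le n/2$, then for large $n$,
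\[
Z_k\le\binom nke^{-knp\la_{\min}/2}\le\big(en\rho\,e^{-np\la_{\min}/2}\big)^k\le2^{-k}.
\]
As $w_T\le kn\rho$, the error in Lemma \ref{interp} is $O(n\rho^{5/4})=o(1)$.

It remains to consider $G_p^*$. A component with $k\ge2$ vertices has an empty cut and an internal edge. The expected number of components with $2\le k\le n/2$ is thus at most $\sum_kk^2\rho Z_k=o(1)$. Since $\rho\to0$ and $\max_ve^{-p\la_v}\to0$, the $k$th factorial moment of the number of isolated vertices tends to $\mu^k$ for each $k$. That number is therefore asymptotically Poisson, and the probability of connectivity tends to $e^{-\mu}$.\qed

\section{Proofs: monotone properties}

\subsection{Proof of Theorem \ref{sand}}

We expose the edges one at a time. The next edge is always the one whose conditional mean has moved furthest from its initial value. We first bound the effect that finding one edge has on all the other means.

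\begin{lemma}\label{one}
There is an absolute constant $A\ge2$ with the following property. Let $X$ be admissible, let $j$ be a coordinate, and let $0<r\le1/\la_j$. For $e\ne j$ define $\Delta_e$ by $\E[X_e\mid X_j\le r]=(1+\Delta_e)\E X_e$. Then
\[
\sum_{e\ne j}\Delta_e^2\le A,\qquad 1/A\le1+\Delta_e\le A .
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is normalized. Choose $(X,V)$ uniformly from the region under the graph of $f$. Given $V$ and the coordinates other than $j$, the variable $X_j$ is uniform on some interval $[0,\ell]$. Its density is therefore $f_j(t)=\E[\ell^{-1}1_{\{\ell>t\}}]$ almost everywhere. Convexity of $-\ln\Pr(X_j>t)$ gives $f_j(t)\ge\Pr(X_j>t)\ge1-t$. Hence, for almost every $t$,
\[
\Pr(\ell\le t)=\Pr(X_j\le t)-tf_j(t)\le t^2 ,
\]
and so $\E\ell^{-3/2}\le4$. Also $\Pr(X_j\le r)\ge r/2$. For any function $Y$ of the other coordinates, H\"older's inequality now gives
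\begin{equation}\label{holder}
\E\big[|Y|\;\big|\;X_j\le r\big]\le2\,\E[|Y|/\ell]\le6\|Y\|_3 .
\end{equation}

Take $Y=\sum_{e\ne j}a_e(X_e/\E X_e-1)$, where $a$ is a unit vector. Theorem \ref{known}(b) and Lemma \ref{basic}(b) give $\E Y^2\le32$, so $\|Y\|_3\le C$ by Theorem \ref{known}(c). By \eqref{holder}, $\sum_ea_e\Delta_e\le C$. This proves both upper bounds.

For the lower bound, let $Y$ be the indicator of $X_e\le12^{-3}$. By \eqref{holder}, this event has conditional probability at most $\frac12$. As $\E X_e\le1$, we get $1+\Delta_e\ge12^{-3}/2$.
\end{proof}

Rescale the coordinates to have mean one. Edge $e$ is then present when $X_e\le r_e$, where $p\la_e\le r_e\le2p\la_e$ in terms of the original rates. Define
\[
a=\frac{\delta\ln n}{2\ln A},\qquad K_0=n^{3/a}=A^{6/\delta},\qquad\varphi(m)=m^a+m^{-a}.
\]
We take $n$ large, so that in particular $a\ge1$. At each step, let $m_e$ be the mean of $X_e$ given the answers so far, and let
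\[
\Psi=\sum_{e\text{ unexposed}}\varphi(m_e).
\]
Choose an unexposed $j$ that maximizes $\varphi(m_j)$, breaking ties by a fixed rule, and ask whether $X_j\le r_j$. Let $\pi$ be the conditional probability that the answer is yes.

The answers confine the exposed coordinates to intervals, so the unexposed coordinates remain admissible. Suppose that $\Psi\le n^3$. Then $1/K_0\le m_j\le K_0$, and the conditional rate of $X_j$ lies in $[1/(2K_0),K_0]$. Lemma \ref{basic}(b) gives
\begin{equation}\label{pi}
\frac{p\la_j}{4K_0}\le\pi\le2K_0\,p\la_j\le2K_0n^{-\delta}.
\end{equation}

Apply Lemma \ref{one} to the conditional distribution. The answer yes multiplies $m_e$ by $1+\Delta_e$. Since $m_e$ is a martingale, the answer no multiplies it by $1-\pi\Delta_e/(1-\pi)$. In both cases the new mean $m'_e$ lies in $[m_e/A,Am_e]$, and $\E(m'_e/m_e-1)^2\le2\pi\Delta_e^2$. From $\varphi''(x)\le2a^2\varphi(x)/x^2$ and Taylor's theorem,
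\[
\varphi(m'_e)\le\varphi(m_e)+\varphi'(m_e)(m'_e-m_e)+a^2A^{a+2}\varphi(m_e)(m'_e/m_e-1)^2 .
\]
The linear term has mean zero, and $\varphi(m_e)\le\varphi(m_j)$ by the choice of $j$. The term $\varphi(m_j)$ leaves the sum. So the expected change in $\Psi$ is at most
\[
\varphi(m_j)\big(2\pi a^2A^{a+3}-1\big).
\]
This is negative for large $n$, by \eqref{pi} and $A^a=n^{\delta/2}$.

Thus $\Psi$, stopped when it first exceeds $n^3$, is a nonnegative supermartingale. It starts at $2N\le n^2$, so it exceeds $n^3$ with probability at most $1/n$. Outside that event \eqref{pi} holds at every step. With $K=4K_0$, it implies
\[
1-e^{-p\la_j/K}\le\pi\le1-e^{-Kp\la_j}.
\]

To construct the coupling, take independent uniform variables $U_e\in[0,1]$ and answer yes when $U_j\le\pi$. The edges that receive this answer form a copy of $G_{F,p}$. Define $G^*_{p/K}$ and $G^*_{Kp}$ by comparing the same $U_e$ with their edge probabilities.\qed

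\subsection{Proof of Theorem \ref{dom}}

The proof is a second moment argument with signed weights. This device was suggested by the kernel method of Li \cite{Li} and of Fang and Wang \cite{FW} for spread measures.

Normalize $X$, and put $b=10^{-3}$ and $q=b(1-e^{-1})>1/2000$. It suffices to show that $B=\{e:X_e\le1\}$ dominates the set that contains each edge independently with probability $q$. Indeed, given $B$, the coordinates in $B$ have a down-monotone density on $[0,1]^B$. By Theorem \ref{known}(d), $G_{F,p}$ dominates the subset of $B$ that retains each $e$ independently with probability $\min\{1,p\la_e\}$.

\medskip\noindent{\bf Step 1: a set dominated by $B$.}
Give each edge an independent exponential clock of rate one, and let time run over $[0,1]$. Write $m_j$ for the mean of $X_j$ given the answers so far. When the clock of $j$ rings, we \emph{examine} $j$: put $a_j=\max\{1,2m_j\}$ and ask whether $X_j\le a_j$. The answer is yes with conditional probability $\pi_j\ge\frac12$. In that case we \emph{select} $j$ with probability $1/a_j$, using a fresh coin. Let $S$ be the set selected by time $1$.

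The coins do not affect the questions. Given all the clocks and answers, the coordinates that received the answer yes have a down-monotone density on $\prod_j[0,a_j]$. By Theorem \ref{known}(d), $B$ dominates $S$.

\medskip\noindent{\bf Step 2: a martingale.}
Let $\mathcal A$ be an increasing family of edge sets. Let $g$ be the multilinear polynomial that equals its indicator on $\{0,1\}^N$, and put $\gamma=g(q\one)$. We must show that $\Pr(S\in\mathcal A)\ge\gamma$.

Until $j$ is examined, set $z_j(t)=b(1-e^{t-1})$. Afterwards set $z_j=ba_j/\pi_j$ if $j$ was selected, and $z_j=0$ otherwise. The jump $J$ of $z_j$ at its examination has conditional mean $b-z_j=-\dot z_j$. Only one coordinate jumps at a time and $g$ is multilinear, so $g(z(t))$ is a martingale. There are only finitely many sequences of questions and answers, so all the variables in this proof are bounded.

Thus $\E g(z(1))=\gamma$. The vector $z(1)$ is supported on $S$, and hence $g(z(1))=0$ when $S\notin\mathcal A$. By Cauchy--Schwarz, it suffices to prove
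\begin{equation}\label{second}
\E g(z(1))^2\le\gamma .
\end{equation}

\medskip\noindent{\bf Step 3: the second moment.}
For a set $T$ of unexamined edges, let $g_T$ be the mixed partial derivative of $g$ in the variables of $T$, evaluated at $z(t)$. With $\omega=152b^2$, put
\[
M_T=\E\Big[\exp\Big(\tfrac12\sum_{e\in T}X_e\Big)\;\Big|\;\text{answers so far}\Big],\qquad
W_T=\omega^{|T|}M_T^{(1-t)/2},\qquad
\Phi=\sum_TW_Tg_T^2 .
\]
The sum runs over all sets of unexamined edges, including $\emptyset$. In particular $\Phi(1)\ge g(z(1))^2$.

Writing $e^{x/2}=1+\int_0^x\frac12e^{y/2}\,dy$ and using $\Pr(X\ge y)\le e^{-|y|}$, we find that initially $M_T\le2^{|T|}$. Since $\sqrt2\,\omega\le q(1-q)$, Parseval's identity for the product measure gives
\[
\Phi(0)\le\sum_T\big(q(1-q)\big)^{|T|}\big(\partial_Tg(q\one)\big)^2=\gamma .
\]
So \eqref{second} follows once we show that $\Phi$ has nonpositive drift.

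The term indexed by $T$ disappears at rate $|T|$. Also $\ln M_T\ge\frac12\sum_{j\in T}m_j$ by Jensen's inequality. Disappearance and the decreasing exponent therefore contribute a drift of at most
\begin{equation}\label{gain}
-\tfrac14\,W_Tg_T^2\sum_{j\in T}(1+m_j).
\end{equation}

Now consider an unexamined $j\notin T$. Write $W=W_T$, let $W'$ be its value just after $j$ is examined, and write $T+j$ for $T\cup\{j\}$. The examination of $j$ and the continuous motion of $z_j$ together contribute
\begin{equation}\label{loss}
(\E W'-W)g_T^2+2g_Tg_{T+j}\,\E[(W'-W)J]+g_{T+j}^2\,\E[W'J^2],
\end{equation}
where the expectations are over the answer and the coin. Since $M_T$ is a martingale and its exponent lies in $[0,\frac12]$, we have $\E W'^2\le W^2$. It follows that $\E W'\le W$ and $\E(W'-W)^2\le2W(W-\E W')$. The middle term of \eqref{loss} is at most
\[
g_T^2\,\frac{\E(W'-W)^2}{2W}+2Wg_{T+j}^2\,\E J^2 ,
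\]
so \eqref{loss} is at most $g_{T+j}^2\,\E[(2W+W')J^2]$.

If $j$ is not selected then $|J|\le b$. Selection has probability at most $1/a_j$. When it occurs, $|J|\le2ba_j$ and $W'\le2W$, because the answer yes has probability at least $\frac12$. Therefore
\[
\E[(2W+W')J^2]\le(3+16a_j)b^2W\le38b^2(1+m_j)W\le\tfrac14(1+m_j)W_{T+j}.
\]
The last step uses $M_T\le M_{T+j}$. Summed over all pairs $(T,j)$, these contributions are cancelled by the terms \eqref{gain}. This proves \eqref{second}.\qed

\subsection{Proof of Theorem \ref{thresh}}

In Lemma \ref{dist} we have $d(G)\ge1$ for $G\notin\cP$, and $e^{-\theta(\ln L)}\le4/\sqrt L$ by \eqref{theta}. This gives the inequality. It follows that any $p$ with $\Pr(G_{F,p}\in\cP)=\frac12$ is a threshold.\qed

\section{Discussion}

The following questions remain open.

\begin{description}
\item[1. The dense range.] Does $G_{F,p}\subseteq G^*_{Kp}$ hold with an absolute constant $K$ whenever $p\la_{\max}$ is below a small constant? Theorem \ref{dom} gives the opposite inclusion throughout this range. We have proved this one only for $p\la_{\max}\le n^{-\delta}$, and our $K$ is exponential in $1/\delta$.
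\item[2. Very unequal rates.] If $p\la_{\max}\to0$ fast enough, can one take $\eps=0$ in Theorem \ref{univ}(a) for arbitrary rates? Lemma \ref{interp} allows this whenever its right side tends to zero.
\item[3. Other sharp constants.] Suppose that all rates equal one. Do perfect matchings and Hamilton cycles appear at $p=(1+o(1))\ln n/n$? Our results give the lower bound with this constant, but the upper bound only up to a constant factor.
\end{description}

\end{document}
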